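# The Capacity of PIR over Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval (PIR) when files are replicated according to a hypergraph whose vertices are the servers. Without collusion, we show that a convex program determines the capacity up to an absolute constant factor for every linear hypergraph, with edges of arbitrary sizes and multiplicities. This includes every system that keeps two copies of each file. When each edge carries one file, we also find the leading constant whenever the optimal download is much larger than the fractional cover number. With collusion, we determine the achievable downloads to within one file per server, for every hypergraph and every family of colluding sets. All converse bounds hold for nonlinear schemes.

## 1 Introduction

A PIR scheme [1] lets a user download one of several files without telling the servers which one. Its capacity is the best possible ratio of the file size to the total download. When every server stores every file, Sun and Jafar found the capacity both without collusion [2] and with it [3].

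Large storage systems keep each file on only a few servers. Raviv, Tamo and Yaakobi [4] modeled such a system by a hypergraph. For a graph on $N$ vertices they gave a scheme of rate $1/N$. It is private against acyclic sets of colluding servers, but leaks information to sets that contain a cycle.

Sadeh, Gu and Tamo [5] studied graphs without collusion. They showed that the star has capacity $\Theta(N^{-1/2})$, and asked for extensions to other graph families and to hypergraphs. Exact capacities are known for cycles [6], the star with four leaves [7] and paths [8]. Kong et al. [8] also gave bounds for multigraphs and complete bipartite graphs, with gaps that grow polynomially. Ge et al. [9] determined the capacity of large complete graphs within about $4.5\%$.

For general hypergraphs, the capacity is known in the limit where the number of files on every edge tends to infinity [10, 11]. That limit does not describe a system with few files per edge. It is also zero as soon as all the servers of some edge may collude.

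This paper treats general systems with finitely many files. Table 1 lists the results in terms of the optimal download, which is the reciprocal of the capacity. The quantities $\Psi$ and $\Phi$ are values of convex programs, $\Lambda$ is the value of a linear program, and $\tau$ is the fractional cover number.

| System on $N$ servers | Optimal download | Reference |
|---|---|---|
| Linear hypergraph, any multiplicities | between $\Psi/4$ and $7\Psi$ | Theorem 1 |
| Simple linear hypergraph | $\Phi\pm16\sqrt{\Phi\tau}$ | Theorem 2 |
| Any hypergraph, any collusion | between $\Lambda$ and $\Lambda+N$ | Theorem 3 |
| Regular graph, any collusion | $\Theta(\Lambda+N)$ | Corollary 9 |
| Star, $T$ colluding servers | $O(TN^{2/3})$ | Theorem 10 |

*Table 1: Summary of the results. The notation is defined in Section 2.*

Section 2 gives the model and states the main theorems. Section 3 proves the upper bounds on the capacity. Sections 4 and 5 construct schemes with and without collusion, and Section 6 lists open questions.

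## 2 Problem statement and notations

A *system* consists of a set $V$ of $N$ servers and a family of distinct edges $e\subseteq V$ with $|e|\ge2$. Edge $e$ carries $m_e\ge1$ files, each stored on exactly the servers of $e$. We write $e(f)$ for the edge of file $f$. The files $W_f$ are independent uniform binary strings of a common length, which the scheme may choose. Entropy is measured in units of one file.

Let $\kappa$ be the largest number of edges that contain a given pair of servers. The system is *linear* if $\kappa=1$, and *simple* if all $m_e=1$. Every multigraph is linear. The simple linear systems are those in which two servers share at most one file, as assumed in [4, 5].

A user who wants file $\theta$ sends random queries $Q_v$, independent of the files. Server $v$ returns an answer $A_v$, a function of $Q_v$ and its own files. A *collusion pattern* $\mathcal T$ is a family of subsets of $V$ that contains all singletons and is closed under taking subsets.

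**Reliability:** $W_\theta$ is determined by $\theta$, the queries and the answers.

**Privacy:** For each $S\in\mathcal T$, the distribution of $(Q_v)_{v\in S}$ does not depend on $\theta$.

A vector $d\in\mathbb R_{\ge0}^V$ is *achievable* if for every $\varepsilon>0$ some scheme has $H(A_v)\le d_v+\varepsilon$ for all $v$. Write $d(S)=\sum_{v\in S}d_v$. The *optimal download* $D_{\mathcal T}$ is the infimum of $d(V)$ over achievable $d$, and the capacity is $1/D_{\mathcal T}$. Without collusion we write $D$.

For $x\in\mathbb R^V_{\ge0}$ and an edge $e$, put
$$\rho_e(x)=\min_{v\in e}x(e\setminus v),\qquad \sigma_e(x)=\sum_{\{u,v\}\subseteq e}x_ux_v .$$
Both $\rho_e$ and $\sqrt{\sigma_e}$ are concave and nondecreasing. Let $K(S)$ be the number of files $f$ with $e(f)\subseteq S$. With all minima over $x\ge0$, define
$$\begin{aligned}
\tau&=\min\{x(V): x(e)\ge1\text{ for all }e\},\\
\Psi&=\min\{x(V): \rho_e(x)+\sqrt{\sigma_e(x)/m_e}\ge1\text{ for all }e\},\\
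\Phi&=\min\{x(V): \sigma_e(x)\ge1\text{ for all }e\},\\
\Lambda&=\min\{x(V): x(S)\ge K(S)\text{ for all }S\in\mathcal T\}.
\end{aligned}$$
A vector feasible for $\tau$ is called a *fractional cover*.

**Theorem 1.** *Every system satisfies $\Psi/4\le D\le7\sqrt\kappa\,\Psi$. In particular, $\Psi$ determines the capacity of every linear system up to an absolute constant factor.*

**Theorem 2.** *Every simple linear system satisfies $|D-\Phi|\le16\sqrt{\Phi\tau}$.*

**Theorem 3.** *Consider any system and any collusion pattern. Every achievable $d$ satisfies $d(S)\ge K(S)$ for all $S\in\mathcal T$. Conversely, if $d\ge0$ satisfies these inequalities, then $(d_v+1)_{v\in V}$ is achievable. Hence $\Lambda\le D_{\mathcal T}\le\Lambda+N$.*

We will use the following elementary inequalities, where $h\in e$ and $r=x(e\setminus h)$:
$$\tfrac12x(e)\rho_e(x)\le\sigma_e(x)\le\tfrac12x(e)^2,\qquad x_hr\le\sigma_e(x)\le x_hr+\tfrac12r^2. \tag{1}$$
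The first follows from $2\sigma_e(x)=\sum_{v\in e}x_v\,x(e\setminus v)$. They imply $\tau\le\Phi/\sqrt2$.

Given a fractional cover $y$, call $h$ a *hub* if $y_h>1/2$. Call an edge *anchored* if it contains exactly one hub.

**Observation 4.** *There are at most $2y(V)$ hubs. An edge that is not anchored has $\rho_e(y)\ge1/2$ and $\sigma_e(y)\ge1/4$.*

Indeed, such an edge has either two weights above $1/2$, or total weight at least $1$ and no weight above $1/2$. The bound on $\sigma_e$ then follows from (1).

## 3 Upper bounds for the PIR capacity

Throughout this section we fix a scheme and put $d_v=H(A_v)$. By privacy, $d_v$ does not depend on $\theta$.

### 3.1 Bounds from edges and colluding sets

The first inequality below is the hypergraph form of the edge bound in [5]. The second is the converse part of Theorem 3.

**Lemma 5.** *The vector $d$ is a fractional cover, and $d(S)\ge K(S)$ for every $S\in\mathcal T$.*

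*Proof.* Let $\theta=f$. Given the queries and all other files, the answers from outside $e(f)$ are constants. The answers from $e(f)$ therefore determine $W_f$, so $d(e(f))\ge1$.

Now fix $S\in\mathcal T$ and a possible value $q_S$ of its queries. Suppose that two databases differ only on files stored entirely inside $S$, and give the same answers to $q_S$. Let $f$ be a file on which they differ. By privacy, $q_S$ extends to a possible tuple of queries for $\theta=f$. The two databases give the same answers to this whole tuple, contradicting reliability.

Thus, given $q_S$ and the other files, the answers of $S$ determine the $K(S)$ files inside $S$. $\square$

### 3.2 Bounds from a single server

A server whose neighbors send little must itself send a lot. To obtain the sharp constant in this tradeoff we need an entropy inequality.

**Lemma 6.** *Let $X_1,\dots,X_k$ be independent finite random variables, and let $A$ be a function of them. For $j,p\in\{1,\dots,k\}$, let $S_{jp}$ be a function of $X_j$. Suppose that each $X_p$ is a function of $(A,S_{1p},\dots,S_{kp})$. Then for every integer $t\ge1$,*
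$$\binom{t+1}2H(A)\ge t\sum_pH(X_p\mid S_{pp})-\sum_{p<j}H(S_{jp}).$$

This is a variant of the outer bound for exact-repair regenerating codes in which all surviving nodes act as helpers. That bound is due to Prakash and Krishnan [12] and Duursma [13] for linear codes, and to Tian [14] for arbitrary codes. The Appendix proves the form we need.

**Lemma 7.** *Let $F$ be a set of $k$ files stored on server $h$. Let $R$ be the set of other servers that store a file of $F$.*

1. *We have $d_h\ge k(1-d(R))$.*
2. *Suppose that no server of $R$ stores two files of $F$, and that $d(e(f)\setminus h)\le\delta$ for all $f\in F$. Then for every integer $t\ge1$,*
$$\binom{t+1}2d_h\ge tk(1-\delta)-\binom k2\delta .$$

Part 1 extends the neighborhood bound of [5] to hypergraphs.

*Proof.* Write $F=\{f_1,\dots,f_k\}$ and $X_p=W_{f_p}$. Draw $Q_h$ from its distribution, which is the same for all requests. For each $p$, extend it to a tuple $Q^p$ using the conditional distribution of the queries for $\theta=f_p$.

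Let $\Omega$ consist of all these queries and all files outside $F$. Given $\Omega$, the $X_p$ are independent and uniform. Server $h$ gives the same answer $A$ to every tuple $Q^p$. The answer of server $v$ to $Q^p$ has entropy at most $d_v$ given $\Omega$. By reliability, $X_p$ is determined by $\Omega$, $A$ and the answers of $R$ to $Q^p$.

It follows that $H(X_p\mid A,\Omega)\le d(R)$. By independence,
$$d_h\ge H(A\mid\Omega)\ge\sum_pI(A;X_p\mid\Omega)\ge k(1-d(R)).$$

For part 2, let $S_{jp}$ be the answers of $e(f_j)\setminus h$ to $Q^p$. Given $\Omega$, this is a function of $X_j$ alone, and $H(S_{jp}\mid\Omega)\le\delta$. Apply Lemma 6 for each value of $\Omega$ and average. $\square$

### 3.3 From a scheme to a feasible point

Lemma 7 shows that a multiple of $d$ violates few constraints at each hub. We repair these constraints at small cost.

*Proof of $\Psi\le4D$ in Theorem 1.* Define hubs using the fractional cover $d$, and start from $x=3d$. By Observation 4, $x$ satisfies the constraints of all edges that are not anchored.

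For an edge $e$ anchored at $h$, put $r_e=d(e\setminus h)$. If $r_e\ge1/3$, then $\rho_e(x)\ge\min(3r_e,3d_h)\ge1$. If $r_e\ge m_e/(9d_h)$, then $\sigma_e(x)\ge m_e$. Call $e$ *bad* if neither condition holds.

We claim that the bad edges at $h$ carry at most $3d_h/2$ files in total. By Lemma 7(1), each of them has $m_e<3d_h/2$. So if the claim fails, some family of bad edges at $h$ carries $k$ files with $3d_h/2<k<3d_h$. For these files $d(R)<k/(9d_h)<1/3$. Lemma 7(1) then gives $d_h\ge2k/3>d_h$, a contradiction.

For each bad edge $e$ at $h$, add $m_e/(3d_h)$ to one vertex of $e\setminus h$. This makes $\sigma_e(x)\ge m_e$, and costs at most $1/2$ per hub. There are at most $2d(V)$ hubs, so $\Psi\le4d(V)$. $\square$

In both halves of Theorem 2 we define hubs using an optimal fractional cover $y$, and put $s=\lceil\sqrt{\Phi/\tau}\,\rceil$. Since $\tau<\Phi$,
$$s\ge2,\qquad \Phi/s\le\sqrt{\Phi\tau},\qquad s\tau\le2\sqrt{\Phi\tau},\qquad \tau\le\sqrt{\Phi\tau}. \tag{2}$$

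*Proof of $D\ge\Phi-16\sqrt{\Phi\tau}$ in Theorem 2.* For a hub $h$, let $n_h=\lfloor(1+1/s)d_h\rfloor+3$. Call an edge $e$ anchored at $h$ *bad* if $d(e\setminus h)<1/n_h$.

There are fewer than $sn_h$ bad edges at $h$. Otherwise, by linearity, Lemma 7(2) applies with $t=s$, $k=sn_h$ and $\delta=1/n_h$. It gives
$$\frac{s(s+1)}2d_h\ge s^2(n_h-1)-\frac{s^2n_h}2=\frac{s^2}2(n_h-2),$$
contradicting the definition of $n_h$.

Put $x_h=n_h$ on hubs and $x_v=d_v$ elsewhere. For each bad edge $e$ at $h$, add $1/n_h$ to one vertex of $e\setminus h$. Finally, add $2y$ to $x$. By (1) and Observation 4, the result has $\sigma_e(x)\ge1$ on every edge. Therefore
$$\Phi\le(1+1/s)d(V)+2\tau(s+3)+2\tau .$$
If $d(V)\le\Phi$, then (2) gives $\Phi-d(V)\le13\sqrt{\Phi\tau}$. $\square$

## 4 Retrieval schemes for colluding servers

In all our schemes, a file is a vector of $L$ symbols from a sufficiently large field $\mathbb F$ of characteristic two.

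### 4.1 A scheme for every system

Each server sends some fixed linear combinations of its files, together with a response to a random query. The queries form a secret sharing of the request, taken modulo the fixed combinations.

**Theorem 8.** *Let $a,b\in\mathbb R^V_{\ge0}$. Say that file $f$ is* exposed *to $S$ if $b(e(f)\setminus S)<1$. Suppose that for every $S\in\mathcal T$ and every set $F$ of files exposed to $S$,*
$$a\Big(\bigcup_{f\in F}e(f)\Big)\ge|F|. \tag{3}$$
*Then $a+b$ is achievable.*

The case $a=0$ recovers the asymptotic rates of [10, 11] for replicated storage. The fixed combinations extend the scheme to exposed files.

*Proof.* Increasing $a$ and $b$ slightly preserves the hypothesis, so assume that all $a_vL$ and $b_vL$ are integers. Let $W$ be the column vector of all file symbols. A matrix acting on $W$ is *local to $v$* if it vanishes outside the columns of the files stored on $v$.

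Choose public matrices $G_v$, local to $v$ and with $a_vL$ rows, and stack them into a matrix $G$. We require that, for every $S\in\mathcal T$, the columns of $G$ belonging to files exposed to $S$ are linearly independent.

Such a choice exists. By (3) and Hall's theorem, these columns can be matched to distinct rows through entries that are allowed to be nonzero. The corresponding minor is then a nonzero polynomial in those entries. Over a large field, these finitely many polynomials can be made nonzero simultaneously.

Also choose public $L\times b_vL$ matrices $P_v$ such that any $L$ of their columns, taken over all $v$, are independent. Vandermonde columns suffice. Consider the linear map
$$\Gamma(M,\Sigma)=MG+\sum_vP_v\Sigma_v ,$$
where $M$ has $L$ rows and each $\Sigma_v$ is local to $v$ with $b_vL$ rows.

*Claim.* For each $S\in\mathcal T$, every $L$-row matrix $E$ acting on $W$ equals $\Gamma(M,\Sigma)$ for some pair with $\Sigma_v=0$ for all $v\in S$.

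To see this, choose $M$ so that $MG$ agrees with $E$ on the columns of exposed files. For any other file $f$, the matrices $P_v$ with $v\in e(f)\setminus S$ have at least $L$ columns in total, so they span $\mathbb F^L$. The blocks of the corresponding $\Sigma_v$ at $f$ can therefore supply the block of $E-MG$ at $f$. This proves the claim.

Let $E_\theta$ be the matrix with $E_\theta W=W_\theta$. The scheme is as follows.

- (a) The user draws $(M,\Sigma)$ uniformly from $\Gamma^{-1}(E_\theta)$, which is nonempty by the claim.
- (b) The user sends $\Sigma_v$ to server $v$.
- (c) Server $v$ returns $G_vW$ and $\Sigma_vW$.

**Rate:** Server $v$ returns $(a_v+b_v)L$ symbols.

**Privacy:** Fix $S\in\mathcal T$ and two requests $\theta,\theta'$. By the claim, $E_{\theta'}-E_\theta$ has a preimage whose components $\Sigma_v$ vanish on $S$. Adding this preimage is a bijection from $\Gamma^{-1}(E_\theta)$ to $\Gamma^{-1}(E_{\theta'})$ that preserves the queries of $S$.

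**Reliability:** The user computes $M(GW)+\sum_vP_v(\Sigma_vW)=W_\theta$. $\square$

*Proof of Theorem 3.* The converse is Lemma 5. For achievability, take $a=d$ and $b_v=1$ for all $v$. A file is exposed to $S$ exactly when $e(f)\subseteq S$. For a set $F$ of such files, $S'=\bigcup_{f\in F}e(f)$ belongs to $\mathcal T$. Hence $a(S')\ge K(S')\ge|F|$, which is (3). $\square$

The additive constant $1$ in Theorem 3 cannot be reduced. Take one edge containing all $N$ servers, and let any $N-1$ of them collude. Then $\Lambda=0$, while $D_{\mathcal T}\to N$ as the number of files grows [3].

We write $D_T$ when any $T$ servers may collude. A system is *regular* if all servers store the same number of files.

**Corollary 9.**

1. *For a regular system with all edges of size $r$, and any $\mathcal T$, we have $(\Lambda+N)/(r+1)\le D_{\mathcal T}\le\Lambda+N$.*
2. *For a vertex-transitive system, $N\gamma\le D_T\le N(\gamma+1)$, where $\gamma=\max_{1\le|S|\le T}K(S)/|S|$.*
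3. *For a regular simple linear system with all edges of size $r$, and $1\le T\le r^2/8$, we have $N/r\le D_T\le10N/(3r)$.*

*Proof.* In a regular system with edges of size $r$, summing $d(e(f))\ge1$ over all files gives $d(V)\ge N/r$. Together with Theorem 3, this proves part 1 and the lower bound in part 3. In part 2, averaging over automorphisms shows that $\Lambda=N\gamma$.

For the upper bound in part 3, take $b_v=2/r$. An exposed edge has more than $r/2$ vertices in $S$. If $k=\lceil r/2\rceil$ edges were exposed, linearity would give
$$|S|>\frac{kr}2-\binom k2\ge\frac{r^2}8.$$
So fewer than $r/2$ edges are exposed. Any $j$ of them cover at least $jr-\binom j2\ge3jr/4$ servers. Thus (3) holds with $a_v=4/(3r)$. $\square$

Part 1 determines the capacity of every regular graph within a factor of three, whatever cycles the colluding sets contain. Part 2 is asymptotically exact when $\gamma\to\infty$. For example, the balanced complete bipartite graph has $NT/4\le D_T\le NT/4+N$ for even $T\le N$. Part 3 shows that $r$ replicas can withstand $r^2/8$ colluding servers at a constant loss in rate.

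### 4.2 Stars

The term $N$ in Theorem 3 is not needed for every graph, even when adjacent servers collude. The next scheme groups the leaves by polynomials, as in [15], and hides the groups with Shamir's secret sharing [16].

**Theorem 10.** *For the simple star with $n$ leaves and any prime $q\ge n^{1/3}$, we have $D_T\le(T+1)q^2+2n/q$. Hence $D_T=O(Tn^{2/3})$.*

*Proof.* Give the leaves distinct polynomials $p_v\in\mathbb F_q[z]$ of degree at most two, and distinct points $\alpha_v\in\mathbb F$. Let $W_v\in\mathbb F^q$ be the file of leaf $v$, with coordinates indexed by $\mathbb F_q$.

- (a) The center receives no query. For all $t,c\in\mathbb F_q$ and $0\le j\le T$, it returns $\sum_{v:\,p_v(t)=c}\alpha_v^jW_v$.
- (b) For each $t$, the user independently draws a uniform polynomial $g_t$ of degree at most $T$ with coefficients in $\mathbb F^q$, subject to $g_t(\alpha_\theta)$ being the $t$-th unit vector.
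- (c) A leaf $v\ne\theta$ receives $g_t(\alpha_v)$ for each $t$ with $p_v(t)=p_\theta(t)$. There are at most two such $t$. Every leaf's list, including that of $\theta$, is padded to two vectors with fresh uniform vectors. The leaf returns their inner products with its file.

**Rate:** The center returns $(T+1)q^2$ files, and each leaf returns $2/q$ of a file.

**Privacy:** The values of $g_t$ at any $T$ points other than $\alpha_\theta$ are independent and uniform. So any $T$ leaves see independent uniform vectors.

**Reliability:** From the center's answer, the user computes
$$\sum_{v:\,p_v(t)=p_\theta(t)}\langle g_t(\alpha_v),W_v\rangle.$$
Subtracting the relevant answers of the leaves gives the $t$-th symbol of $W_\theta$. $\square$

## 5 Retrieval schemes for non-colluding servers

If the files are split into two subsystems, their achievable vectors add [8]. The user runs both schemes independently, and requests an arbitrary file in the subsystem that does not contain $\theta$. We will handle edges with large $\rho_e$ by Theorem 8, and the remaining edges by a scheme built around the hubs.

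### 5.1 From random sums to private schemes

Let $\mathbf 1_f$ denote the binary unit vector of file $f$. The following lemma obtains privacy from query distributions that depend on $\theta$. Related conversions between probabilistic and deterministic schemes appear in [9].

**Lemma 11.** *Suppose that for each $\theta$ there are jointly distributed binary vectors $Y_v^\theta$, with $Y_v^\theta$ supported on the files of $v$, such that $\sum_vY^\theta_v=\mathbf 1_\theta$ modulo $2$ always holds. Then*
$$d_v=\sum_{y\ne0}\max_\theta\Pr(Y_v^\theta=y)$$
*is achievable.*

*Proof.* After a small perturbation that preserves the supports, assume that all probabilities are multiples of $1/L$. View each file as a polynomial over $\mathbb F$ of degree less than $L$. Give server $v$ a public list in which each $y\ne0$ occurs $L\max_\theta\Pr(Y_v^\theta=y)$ times.

- (a) For request $\theta$, fix $L$ tuples $(y_v^i)_v$, $i=1,\dots,L$, whose empirical distribution is that of $(Y_v^\theta)_v$. For each $v$, match the indices $i$ with $y_v^i\ne0$ to distinct list entries equal to $y_v^i$.
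- (b) Draw uniformly random distinct points $z_1,\dots,z_L\in\mathbb F$. Label the entry matched to $i$ by $z_i$. At each server, extend this labeling uniformly at random to an injective labeling of its whole list, and send the labels.
- (c) For an entry $y$ with label $z$, the server returns $\sum_fy_fW_f(z)$.

**Rate:** Server $v$ returns $d_vL$ symbols.

**Privacy:** Its query is a uniform injection from its public list into $\mathbb F$.

**Reliability:** The answers matched to $i$ sum to $W_\theta(z_i)$. These $L$ values determine $W_\theta$. $\square$

### 5.2 The hub scheme

In the star schemes of [5, 7], the center returns sums over groups of files, and the leaves cancel the unwanted terms. Here a server may be adjacent to many hubs, and must hide which of them holds the requested file. We let it help all of them at once.

**Lemma 12.** *Let $V=B\sqcup U$, and suppose that each file $f$ is stored on exactly one server $h(f)\in B$. Let $0<\eta\le1/2$, let $n_h\ge1/\eta$ be real numbers for $h\in B$, and let $p_v\in[0,1]$ for $v\in U$. Suppose that weights $\pi_{f,v}\ge0$, equal to zero unless $v\in e(f)\cap U$, satisfy*
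$$\sum_v\pi_{f,v}=\frac1{n_{h(f)}}\quad\text{for all }f,\qquad \sum_{f:\,h(f)=h}\pi_{f,v}\le\min(p_v,\eta)\quad\text{for all }h,v.$$
*Then the vector with $d_h=n_h/(1-\eta)$ on $B$ and $d_v=p_v/(1-\eta)^2$ on $U$ is achievable.*

*Proof.* Define a reference distribution $P$ on arrays $\omega=(\omega_{v,h})_{v\in U,h\in B}$ with independent rows. With probability $1-p_v$, row $v$ is zero. Otherwise its entries are independent: $\omega_{v,h}$ equals $\mathbf 1_f$ with probability $\pi_{f,v}/p_v$ for each $f$ with $h(f)=h$, and is zero with the remaining probability. Thus
$$P(\omega_{v,h(f)}=\mathbf 1_f)=\pi_{f,v},\qquad P(\omega_{v,h}=0)\ge1-\eta .$$
Let $Y_v(\omega)$ be the sum of row $v$, and $Y_h(\omega)$ the sum of column $h$. Each vector is supported on the files of its server. Their total is zero modulo $2$, and $P(Y_v\ne0)\le p_v$.

Fix $\theta$ and put $h=h(\theta)$. Let $\mathcal E$ be the event that exactly one entry of column $h$ equals $\mathbf 1_\theta$. Independence of the rows gives
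$$P(\mathcal E)\ge\sum_u\pi_{\theta,u}\Big(1-\frac1{n_h}\Big)\ge\frac{1-\eta}{n_h}.$$

Draw $\omega$ from $P$ conditioned on $\mathcal E$, and let $u$ be the row containing $\mathbf 1_\theta$. Form $\omega'$ by redrawing row $u$ from its reference distribution conditioned on $\omega_{u,h}=0$. Set
$$Y_h^\theta=Y_h(\omega),\qquad Y_w^\theta=Y_w(\omega')\quad\text{for all servers }w\ne h.$$
Since $Y_h(\omega)=Y_h(\omega')+\mathbf 1_\theta$, these vectors sum to $\mathbf 1_\theta$.

For every array $\xi$,
$$\Pr(\omega=\xi)\le\frac{P(\xi)}{P(\mathcal E)}\le\frac{n_h}{1-\eta}P(\xi).$$
Summing over the possible rows $u$ also gives
$$\Pr(\omega'=\xi)\le\sum_u\frac{\pi_{\theta,u}}{P(\mathcal E)}\cdot\frac{P(\xi)}{P(\omega_{u,h}=0)}\le\frac{P(\xi)}{(1-\eta)^2}.$$

So, for every $\theta$, the distribution of $Y_v^\theta$ at $v\in U$ is at most $(1-\eta)^{-2}$ times its reference distribution. At any $h\in B$ the factor is at most $n_h/(1-\eta)$, because $n_h\ge2\ge1/(1-\eta)$. Lemma 11 completes the proof. $\square$

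### 5.3 From a feasible point to a scheme

*Proof of $D\le7\sqrt\kappa\,\Psi$ in Theorem 1.* Let $x$ be $\sqrt\kappa$ times an optimal solution for $\Psi$. Then every edge satisfies
$$\rho_e(x)+\sqrt{\sigma_e(x)/(\kappa m_e)}\ge1.$$
For the edges with $\rho_e(x)\ge1/4$, apply Theorem 8 with $a=0$ and $b=4x$. None of their files is exposed to a single server, and the cost is $4x(V)$.

For any other edge $e$, let $h$ be a vertex of largest weight and put $r_e=x(e\setminus h)<1/4$. By (1),
$$x_hr_e\ge\sigma_e(x)-\frac{r_e^2}2>\frac9{16}\kappa m_e-\frac1{32}>\frac{\kappa m_e}2 .$$
In particular $x_h>2$, while all other vertices of $e$ have weight below $1/4$.

Apply Lemma 12 to these edges with $B=\{h:x_h>2\}$, $\eta=1/4$, $n_h=2x_h$ and $p_v=\min(x_v,1)$. For a file $f$ on $e$ and $v\in e\setminus h$, take
$$\pi_{f,v}=\frac{x_v}{r_en_h}\le\frac{x_v}{\kappa m_e}.$$
At most $\kappa$ edges contain both $h$ and $v$. So the weights for this pair sum to at most $x_v$, and $x_v<1/4$ whenever such an edge exists. The hypotheses of the lemma hold, and the cost is at most $\frac83x(V)$. The total is less than $7x(V)=7\sqrt\kappa\,\Psi$. $\square$

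*Proof of $D\le\Phi+16\sqrt{\Phi\tau}$ in Theorem 2.* Take $y$ and $s$ as in Section 3.3, and let $x$ be optimal for $\Phi$. By Observation 4, Theorem 8 with $a=0$ and $b=2y$ handles the edges that are not anchored, at cost $2\tau$.

For an edge anchored at $h$, put $r_e=x(e\setminus h)$. By (1) we have $x_hr_e+r_e^2/2\ge1$, which forces $r_e\ge1/(x_h+1)$. Apply Lemma 12 with $B$ the set of hubs, $\eta=1/s$, $n_h=x_h+s$, $p_v=\min(x_v,1)$ and
$$\pi_{f,v}=\frac{x_v}{r_en_h}\le\min(x_v,1/n_h).$$
Two servers share at most one file, so the hypotheses hold.

For $s\ge2$ we have $(1-1/s)^{-2}\le1+6/s$ and $s/(1-1/s)\le s+2$. Hence, by (2),
$$D\le(1+6/s)\Phi+2\tau(s+2)+2\tau\le\Phi+16\sqrt{\Phi\tau}.\qquad\square$$

**Examples 13.**

1. For the complete bipartite graph $K_{M,n}$ with $M\le n$, we have $\Phi=2\sqrt{Mn}$ and $\tau=M$. Thus $D=(2+o(1))\sqrt{Mn}$ whenever $n/M\to\infty$. The bounds in [8] are $\sqrt{2Mn}-M/2\le D\le2M\sqrt n+M$.

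2. Put $m$ files on each edge of $K_{M,n}$. Then $D=\Theta(\min\{n,\sqrt{mMn}\})$. Indeed, weights that are constant on each side give $\Psi\le2\min\{n,\sqrt{mMn}\}$. Conversely, let $a$ and $b$ be the least weights of a feasible point on the sides of size $M$ and $n$. Either $b\ge1/2$ or $ab\ge m/4$, so $\Psi\ge\min\{n/2,\sqrt{mMn}\}$.

3. Take $M$ parallel classes of an affine plane of order $q$, and add one new server for each class. Each chosen line, together with the server of its class, stores one file. Constant weights on the points and on the new servers give $\Phi\le2\sqrt{Mq}$. If the points have total weight $X$, each class contains a line of weight at most $X/q$. By (1), each new server then has weight at least $q/X-X/(2q)$, so $\Phi\ge2\sqrt{Mq-M^2/2}$. Since $\tau\le M$, we obtain $D=(2+o(1))\sqrt{Mq}$ for $M=o(q)$.

## 6 Concluding remarks and open questions

We found the order of the PIR capacity of every linear system, and its leading constant for simple linear systems with $\Phi/\tau\to\infty$. Under arbitrary collusion, the files stored entirely inside colluding sets account for the download up to one file per server. We did not try to minimize the file length. The following questions remain open.

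1. What is the order of the capacity when $\kappa$ is unbounded? Theorem 1 leaves a factor $\sqrt\kappa$.
2. What is the leading constant when $\Phi=O(\tau)$? This case includes complete graphs, where the bounds of [9] are sharper than ours.
3. What is the optimal download of a star with $n$ leaves for fixed $T\ge2$? Theorems 2 and 10 place it between orders $n^{1/2}$ and $n^{2/3}$.

## Appendix: Proof of Lemma 6

We iterate the copy construction of Zhang and Yeung [17]. Write $X=(X_1,\dots,X_k)$ and $X_{<j}=(X_1,\dots,X_{j-1})$.

Set $Z_j^0=S_{jj}$. Given $Z^i=(Z_1^i,\dots,Z_k^i)$, generate $Z_j^{i+1}$ from $X_j$ and fresh independent randomness, so that
$$(X_j,Z_j^{i+1})\quad\text{has the same distribution as}\quad\big(X_j,(A,X_{<j},Z^i)\big).$$
For each $i$, the $k$ pairs $(X_j,Z_j^i)$ are independent. By induction, $S_{jj}$ is a function of $Z_j^i$. For every function $g$,
$$H(g(X_j)\mid Z_j^{i+1})=H(g(X_j)\mid A,X_{<j},Z^i). \tag{4}$$

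Put
$$\alpha_i=\sum_jH(X_j\mid Z_j^i),\qquad\beta_i=\sum_{p<j}H(S_{jp}\mid Z_j^i).$$
By (4), the chain rule and independence,
$$\alpha_{i+1}=H(X\mid A,Z^i)\ge H(X\mid Z^i)-H(A)=\alpha_i-H(A). \tag{5}$$

Fix $p$. The variables $X_{<p}$ and $Z^i$ determine $S_{jp}$ for all $j\le p$. Together with $A$ and $(S_{jp})_{j>p}$, they therefore determine $X_p$. Hence
$$\begin{aligned}
\sum_{j>p}H(S_{jp}\mid Z_j^i)&\ge H\big((S_{jp})_{j>p}\mid A,X_{<p},Z^i\big)\\
&=H\big(X_p,(S_{jp})_{j>p}\mid A,X_{<p},Z^i\big)\\
&\ge H(X_p\mid A,X_{<p},Z^i)+\sum_{j>p}H(S_{jp}\mid A,X_{<j},Z^i).
\end{aligned}$$
The last step uses the chain rule and the fact that $X_{<j}$ determines $X_p$ and every $S_{lp}$ with $l<j$.

Summing over $p$ and using (4) gives $\beta_i\ge\alpha_{i+1}+\beta_{i+1}$. With (5), this yields
$$\sum_{p<j}H(S_{jp})\ge\beta_0\ge\sum_{i=1}^t\alpha_i\ge t\alpha_0-\binom{t+1}2H(A).\qquad\square$$
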